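\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cL}{{\mathcal L}}

\numberwithin{equation}{section}

\begin{document}

\title[Sylvester--Gallai configurations over division rings]{Sylvester--Gallai configurations over division rings: From incidences to doubly exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a set of $n$ points with no two-point line, in a projective space over an arbitrary division ring of characteristic zero, spans a subspace of dimension $O(\log\log n)$. This is an exponential improvement on the counting bound $\log_2 n$. The proof rests on two further results. In any Desarguesian plane, $n$ points and $n$ lines have nearly $n^{3/2}$ incidences only if many of the points lie in a finite subplane. Moreover, a matroid of large rank and exponential size with no two-point line has a large projective geometry as an interval.
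\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite set of points is a Sylvester--Gallai configuration if the line through any two of them contains a third. How many dimensions such a set can span depends on the ring of coordinates. Over the real numbers it is collinear. Over the complex numbers it is coplanar, as shown by Kelly \cite{Kelly} in answer to a question of Serre \cite{Serre}. Over the quaternions, Elkies, Pretorius and Swanepoel \cite{EPS} proved that it spans at most three dimensions. In positive characteristic, the finite projective spaces are examples of every dimension.

A different approach, through rank bounds for sparse complex matrices, was introduced in \cite{BDWY} and extended to arrangements of subspaces in \cite{DH,DGOS}. It bounds the dimension whenever the coordinates can be represented by complex matrices. Like the earlier proofs, it depends on positivity.

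The situation is similar for the number of incidences between $n$ points and $n$ lines in a plane. The bound $O(n^{3/2})$ is valid in every projective plane. It improves to $O(n^{4/3})$ over the real and complex numbers \cite{ST,Toth}, and to $n^{4/3+o(1)}$ over the quaternions \cite{SoT}. Bourgain, Katz and Tao \cite{BKT} obtained an exponent smaller than $3/2$ over large prime fields, and Stevens and de Zeeuw \cite{SdZ} obtained $22/15$ over all commutative fields of zero or large characteristic.

None of these results covers a general division ring of characteristic zero, where there is neither a metric nor a theory of algebraic varieties. To our knowledge, the only restriction available in this generality is that a Sylvester--Gallai configuration of rank $r$ has at least $2^r-1$ points, a bound which is attained in characteristic two. Our main result is that in characteristic zero the number of points is at least doubly exponential in $r$. We do not prove that the rank is bounded, and we do not reach the exponent $4/3$ for incidences. Both questions remain open.

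The idea is to regard the sizes of the flats in a random flag as a discrete evolution, with the rank playing the role of time. In a finite projective space, these sizes form almost a geometric progression. We show that the deviation from such a progression, measured by a second difference, controls the distance to a finite projective plane. In characteristic zero this forces the growth to accelerate.

Our incidence theorem follows the scheme of \cite{BKT}. Its algebraic part is a version of the argument of Katz and Tao \cite{KT}, which Tao \cite{Tao} extended to non-commutative rings to prove a sum-product theorem. The result on projective intervals is a counterpart of a theorem of Geelen and Kabell \cite{GK}, who find projective geometries in exponentially dense matroids without long line minors. We make no assumption on the length of lines.

Section 2 contains the definitions and the statements of the three theorems. In Section 3 we set up the evolution along a random flag and establish the counting estimates it satisfies. The theorems are proved in Section 4, and Section 5 describes what is left open.

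\section{Configurations over a division ring}

\subsection{Flats and intervals}

Let $D$ be a division ring. The points of $\PP^d(D)$ are the one-dimensional subspaces of the right vector space $D^{d+1}$. A finite set $M\subset\PP^d(D)$ is a simple matroid: its flats are its intersections with subspaces, and the rank of a flat is the dimension of its linear span. We write $F\vee a\vee b$ for the smallest flat containing $F$, $a$ and $b$. The cardinality $|F|$ of a flat always counts elements of $M$.

\begin{defn}
A finite simple matroid is an \emph{SG matroid} if each of its flats of rank $2$ has at least three elements. An \emph{SG configuration over $D$} is an SG matroid contained in some $\PP^d(D)$.
\end{defn}

For flats $F\subset Y$, the \emph{interval} $[F,Y]$ consists of the flats between them. Its rank is the difference of the ranks of $Y$ and $F$. Its \emph{points}, \emph{lines} and \emph{planes} are its flats whose ranks exceed that of $F$ by $1$, $2$ and $3$. An interval of rank at least $3$ is a \emph{projective geometry} if each line contains at least three points and any two coplanar lines have a common point.

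If $M$ is a configuration over $D$, projection from the span of $F$ realizes an interval of rank $3$ as a set of points and lines of $\PP^2(D)$, with the same incidences.

\begin{example}\label{exPG}
The set $\PP^{r-1}(\F_q)$ is an SG configuration of rank $r$ over any division ring containing $\F_q$. Its flats of rank $k$ have $(q^k-1)/(q-1)$ elements. The nine flexes of a smooth plane cubic form an SG configuration of rank $3$ over $\C$.
\end{example}

\subsection{The main results}

All logarithms are natural unless a base is shown. A constant is called absolute if it depends on nothing, and in particular not on $D$.

\begin{thm}\label{Main}
There is an absolute constant $C$ with the following property. Let $M$ be an SG configuration of $n\geq3$ points over a division ring whose characteristic is zero or greater than $n$. Then the rank of $M$ is at most $C(1+\log\log n)$.
\end{thm}

The first ingredient describes the point-line systems which are close to the combinatorial bound. Let $I(\cP,\cL)$ be the number of incidences between a set of points $\cP$ and a set of lines $\cL$.

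\begin{thm}\label{incidence}
There is an absolute constant $C_0\geq1$ with the following property. Let $D$ be any division ring, and let $n\geq1$ and $K\geq2$ be real numbers. Suppose that $\cP$ and $\cL$ are sets of at most $n$ points and at most $n$ lines of $\PP^2(D)$, with
$$I(\cP,\cL)\geq n^{3/2}/K .$$
Then either $n\leq K^{C_0}$, or $D$ contains a finite field $\F$ such that
$$K^{-C_0}\sqrt n\leq|\F|\leq K^{C_0}\sqrt n$$
and at least $K^{-C_0}n$ points of $\cP$ lie in a subplane isomorphic to $\PP^2(\F)$.
\end{thm}

Taking $K=n^{1/(3C_0)}$ for large $n$ gives the following.

\begin{cor}
There is an absolute constant $c>0$ such that $n$ points and $n$ lines have $O(n^{3/2-c})$ incidences over every division ring of characteristic zero or greater than $n$.
\end{cor}

The second ingredient does not involve coordinates.

\begin{thm}\label{intervals}
Let $r>m\geq3$, and let $M$ be an SG matroid of rank $r$ in which no interval of rank $m$ is a projective geometry. Then
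\begin{equation}\label{superexp}
|M|\geq\left(\frac{3(r-m)}{4}\right)^{\frac{r-m}{5m}} .
\end{equation}
\end{thm}

Thus, for fixed $R$ and $m$, an SG matroid of sufficiently large rank $r$ with at most $R^r$ elements has a projective interval of rank $m$.

\section{Random flags}

Throughout this section, $M$ is an arbitrary SG matroid of rank $r$.

\subsection{Doubling of flats}

The existence of third points will be used only through the next lemma.

\begin{lemma}\label{doubling}
{\rm (i)} If $Z\subsetneq A$ are flats, then $|A\setminus Z|>|Z|$.

{\rm (ii)} If $A$ and $B$ are distinct points of an interval $[Z,Y]$ of rank $2$, then $|Y\setminus(A\cup B)|\geq|Y|/4$.
\end{lemma}

\begin{proof}
For (i), fix $a\in A\setminus Z$, and for each $z\in Z$ choose a third element on the line $a\vee z$. These lines are distinct, and each meets $Z$ only in $z$. Together with $a$, we obtain $|Z|+1$ elements of $A\setminus Z$.

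For (ii), fix $b\in B\setminus Z$, and for each $a\in A\setminus Z$ choose a third element on $a\vee b$. These elements are distinct and lie in neither $A$ nor $B$. Hence $Y\setminus(A\cup B)$ is at least as large as $A\setminus Z$. By symmetry it is at least as large as $B\setminus Z$, and by (i) it is larger than $Z$. These four sets partition $Y$.
\end{proof}

In particular, every line of every interval has at least three points. Also, if $[Z,Y]$ has rank $j$, then
\begin{equation}\label{corank}
|Z|\leq2^{-j}|Y| .
\end{equation}

\subsection{The discrete evolution}

Choose an ordered basis $(x_1,\dots,x_r)$ of $M$ uniformly at random, and set $F_k=x_1\vee\cdots\vee x_k$, with $F_0=\emptyset$. Define
\begin{equation}\label{sigmarho}
\sigma_k=\E\log|F_k|\quad(1\leq k\leq r),\qquad \rho_k=\sigma_{k+1}-\sigma_k\quad(1\leq k<r).
\end{equation}
Then $\sigma_1=0$, $\sigma_r=\log|M|$ and $\rho_k>0$.

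We use two properties of this measure. First, it is invariant under permutations of the $x_i$. Second, conditionally on $F_k=F$ and $F_{k+m}=Y$, the tuple $(x_{k+1},\dots,x_{k+m})$ is uniform among the tuples which span $Y$ over $F$. Indeed, the number of ways to choose the other elements of the basis depends only on $F$ and $Y$.

\subsection{The defect of a plane}\label{secdefect}

Fix an interval $[F,Y]$ of rank $3$. Call $(a,b,c)\in Y^3$ a \emph{triangle} if $F\vee a\vee b\vee c=Y$. By \eqref{corank}, the number $S$ of triangles satisfies
\begin{equation}\label{numtri}
\frac{21}{64}|Y|^3=\frac78\cdot\frac34\cdot\frac12\,|Y|^3\leq S\leq|Y|^3 .
\end{equation}
Similarly, a line $\ell$ of the interval is spanned over $F$ by at least $\frac38|\ell|^2$ ordered pairs, so that
\begin{equation}\label{sumlines}
\sum_\ell|\ell|^2\leq\frac83|Y|^2 .
\end{equation}

For a triangle $(a,b,c)$, define
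\begin{gather*}
L(b)=\log\frac{|Y|}{|F\vee b|},\qquad W(a,b)=\log\frac{|Y|}{|F\vee a\vee b|},\\
\Delta(a,b,c)=W(a,b)+W(b,c)-L(b)=\log\frac{|F\vee b|\,|Y|}{|F\vee a\vee b|\,|F\vee b\vee c|}.
\end{gather*}
We call $\Delta$ the \emph{defect}, and we write $\langle\,\cdot\,\rangle$ for the average over all triangles. Taking $F=F_{k-1}$ and $Y=F_{k+2}$, the two properties above give
\begin{equation}\label{evolution}
\E\langle L\rangle=\rho_k+\rho_{k+1},\qquad \E\langle\Delta\rangle=\rho_{k+1}-\rho_k\qquad(1\leq k\leq r-2).
\end{equation}

The defect may be negative, but its negative part is bounded on average.

\begin{lemma}\label{negpart}
We have $\langle|\Delta|\rangle\leq\langle\Delta\rangle+6$.
\end{lemma}

\begin{proof}
Fix a line $\ell$ of the interval, an element $a\in\ell$, and an element $c\in Y\setminus\ell$. As $p$ runs over the points of the interval on $\ell$, the sets $(p\vee c)\setminus(F\vee c)$ are disjoint. Each contains at least half of $p\vee c$, by Lemma \ref{doubling}(i). Therefore
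$$\sum_{b\in\ell\setminus F}\frac{|F\vee b\vee c|}{|F\vee b|}\leq\sum_{p\subset\ell}|p\vee c|\leq2|Y| .$$
So the triangles with these values of $a$, $c$ and $\ell=F\vee a\vee b$ contribute at most $2|\ell|$ to the sum of $e^{-\Delta}$. Summing over $a$, $c$ and $\ell$, and using \eqref{numtri} and \eqref{sumlines}, we find
$$\langle e^{-\Delta}\rangle\leq\frac{2|Y|}{S}\sum_\ell|\ell|^2\leq17 .$$
Now $\max(-\Delta,0)\leq\log(1+e^{-\Delta})$. By Jensen's inequality, the average of this quantity is at most $\log18<3$. The lemma follows from $|\Delta|=\Delta+2\max(-\Delta,0)$.
\end{proof}

\begin{example}
In Example \ref{exPG}, every triangle has $\Delta=O(1)$ and $L=2\log q+O(1)$. We show in Theorem \ref{planar} that in characteristic zero the defect is never this much smaller than $L$ on average.
\end{example}

\section{Proofs}

The first two subsections are independent of each other, and prove Theorems \ref{incidence} and \ref{intervals}. The third converts the incidence theorem into a lower bound for the defect. These are combined in the last one.

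\subsection{Rich planes and finite subfields: proof of Theorem \ref{incidence}}

Put $N=\sqrt n$. We write $u\lesssim v$ if $u\leq K^Cv$ for some absolute constant $C$. We may assume that $N$ exceeds a large enough absolute power of $K$, since otherwise the first alternative of the theorem holds.

We need three standard facts on finite non-empty subsets of an abelian group, here $(D,+)$. They can be found in \cite[Chapters 2 and 6]{TV}.
\begin{itemize}
\item \emph{Ruzsa's triangle inequality:} $|U-W|\,|V|\leq|U-V|\,|V-W|$.
\item \emph{The Pl\"unnecke--Ruzsa inequality:} if $|U-V|\leq\alpha|U|$, then $|V+V-V|\leq\alpha^3|U|$.
\item \emph{The Balog--Szemer\'edi--Gowers theorem:} suppose that $|U|,|V|\lesssim N$, and that $u-v$ takes $\lesssim N$ values on some set of $\gtrsim N^2$ pairs in $U\times V$. Then there are $U'\subset U$ and $V'\subset V$ with $|U'|,|V'|\gtrsim N$ and $|U'-V'|\lesssim N$.
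\end{itemize}

\subsubsection{Reduction to a grid}

Repeatedly delete a point or a line with fewer than $\delta=N/(4K)$ incidences. This removes at most $2n\delta=n^{3/2}/(2K)$ incidences, so a non-empty system remains, with all degrees at least $\delta$. We keep the names $\cP,\cL$ for it. The lines through a point are disjoint away from that point, so each point has degree at most $n/(\delta-1)\lesssim N$.

Fix $\ell_\infty\in\cL$ and put $T=\cP\cap\ell_\infty$, so that $|T|\gtrsim N$. For $s\in T$, let $E_s$ be the set of points of $\cP\setminus T$ joined to $s$ by a line of $\cL$. Then $|E_s|\geq(\delta-1)^2\gtrsim N^2$, and H\"older's inequality gives
$$\sum_{s,s',s''\in T}|E_s\cap E_{s'}\cap E_{s''}|\geq\frac1{n^2}\Big(\sum_{s\in T}|E_s|\Big)^3\gtrsim|T|^3N^2 .$$
The terms with a repeated index contribute at most $3|T|^2N^2$, which is negligible. Each term is at most $N^2$. Hence there are $s\neq s'$, and $\gtrsim N$ further points $s''$, for which $|E_s\cap E_{s'}\cap E_{s''}|\gtrsim N^2$.

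Choose coordinates $(a,b)\in D^2$ on the complement of $\ell_\infty$, such that the lines through $s$ and $s'$ are the level sets of $a$ and $b$. The lines through any other point of $\ell_\infty$ are then the level sets of $a-\xi b$, for a non-zero $\xi\in D$ which determines that point. We have $E_s\cap E_{s'}\subset A\times B$ with $|A|,|B|\lesssim N$. We have thus found a set $\Xi\subset D\setminus\{0\}$ with $|\Xi|\gtrsim N$, and for each $\xi\in\Xi$ a set $G_\xi\subset\cP\cap(A\times B)$, such that
\begin{equation}\label{Gxi}
|G_\xi|\gtrsim N^2,\qquad |\{a-\xi b:(a,b)\in G_\xi\}|\lesssim N .
\end{equation}
After discarding at most half of $G_\xi$, we may assume that each second coordinate which occurs in $G_\xi$ occurs $\gtrsim N$ times.

\subsubsection{A set with many approximate dilations}

Write $U\sim V$ if $|U|,|V|\gtrsim N$ and $|U-V|\lesssim N$. This relation is symmetric. It is preserved by passing to subsets of size $\gtrsim N$, and by multiplying both sides on the left by a non-zero element. By Ruzsa's inequality, it is transitive along chains of bounded length.

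Apply the Balog--Szemer\'edi--Gowers theorem to \eqref{Gxi}. We obtain $A_\xi\subset A$ and $B_\xi\subset B$ with $A_\xi\sim\xi B_\xi$, where $B_\xi$ consists of second coordinates occurring in $G_\xi$. By transitivity, $B_\xi\sim B_\xi$. The sets $A_\xi\times B_\xi$ have density $\gtrsim1$ in $A\times B$. By the Cauchy--Schwarz inequality, there is therefore a $\xi_0\in\Xi$ such that
$$|A_\xi\cap A_{\xi_0}|\gtrsim N,\qquad |B_\xi\cap B_{\xi_0}|\gtrsim N$$
for $\gtrsim N$ values of $\xi$. Put $U=B_{\xi_0}$. For these values,
$$\xi_0U\sim A_\xi\cap A_{\xi_0}\sim\xi(B_\xi\cap U)\sim\xi U .$$
For $t\geq1$, define
$$R(t)=\{0\}\cup\{x\in D\setminus\{0\}:|U-xU|\leq t|U|\} .$$
The elements $\xi_0^{-1}\xi$ form a set $X$ with $|X|\gtrsim N$ and $X\subset R(t_0)$, for some $t_0\lesssim1$.

\begin{lemma}\label{ring}
{\rm (i)} If $x,y\in R(t)$, then $xy\in R(t^2)$ and $x-y\in R(27t^6)$. If moreover $x\neq0$, then $x^{-1}\in R(t)$.

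{\rm (ii)} Let $t\leq|U|/2$. For each non-zero $x\in R(t)$, there are at least $|U|^3/(2t)$ quadruples in $U^4$ such that
\begin{equation}\label{quad}
u_1-u_3=x(u_2-u_4),\qquad u_2\neq u_4 .
\end{equation}
Consequently, $|R(t)|\leq2t|U|+1$.
\end{lemma}

\begin{proof}
The claim on inverses follows from $|U-x^{-1}U|=|xU-U|$. The claim on products is Ruzsa's inequality for the sets $U$, $xU$, $xyU$, the case $xy=0$ being trivial.

For differences, we may assume that $x$ and $y$ are not both zero. Ruzsa's inequality then gives $|U-U|\leq t^2|U|$. Let $V$ be the union of the sets $zU$, for the non-zero $z\in\{1,x,y\}$. Then $|U-V|\leq3t^2|U|$, and $U-(x-y)U$ is contained in a translate of $V+V-V$. The Pl\"unnecke--Ruzsa inequality completes the proof of (i).

By Cauchy--Schwarz, the equation $u_1-xu_2=u_3-xu_4$ has at least $|U|^3/t$ solutions. Exactly $|U|^2$ of them have $u_2=u_4$, which proves the first part of (ii). The second part follows because a solution of \eqref{quad} determines $x$.
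\end{proof}

\subsubsection{The subfield}

Define
$$\F=\{(x_1-x_2)(x_3-x_4)^{-1}:\ x_i\in X,\ x_3\neq x_4\} .$$
This set contains $1$, and $|\F|\geq|X|\gtrsim N$. By Lemma \ref{ring}, we have $\F\subset R(t_1)$ for some $t_1\lesssim1$, hence $|\F|\lesssim N$.

Let $z$ be the difference or the product of two elements of $\F$. By the same lemma, $X-zX\subset R(t_2)$ for some $t_2\lesssim1$. Thus $|X-zX|\lesssim N$, and since $N$ is large, $|X-zX|<|X|^2$. There are therefore two distinct pairs $(x_1,x_3)$ and $(x_2,x_4)$ in $X^2$ with $x_1-zx_3=x_2-zx_4$. Necessarily $x_3\neq x_4$, and so $z\in\F$.

We conclude that $\F$ is a finite subring of $D$. It is then a division ring, and a field by Wedderburn's theorem.

\subsubsection{The subplane}

Sum the count of Lemma \ref{ring}(ii) over the non-zero $x\in\F$. This gives $\gtrsim N^4$ quadruples with $u_2\neq u_4$ and $u_1-u_3\in\F(u_2-u_4)$. Fix the most frequent triple $(u_2,u_3,u_4)$, and put $v=u_2-u_4$. Then $U'=U\cap(u_3+\F v)$ has $\gtrsim N$ elements.

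It follows that $G'=G_{\xi_0}\cap(A\times U')$ has $\gtrsim N^2$ elements. After discarding at most half of them, each first coordinate $a$ which occurs in $G'$ occurs $\gtrsim N$ times. For such an $a$, the additive coset $a-\xi_0u_3+\xi_0\F v$ contains $\gtrsim N$ of the values counted in \eqref{Gxi} for $\xi=\xi_0$. There can be only $\lesssim1$ such cosets. Hence, for some $a_0$, the set
$$(a_0+\xi_0\F v)\times(u_3+\F v)$$
contains $\gtrsim N^2$ points of $\cP$. The map
$$(a,b)\mapsto\big(\xi_0^{-1}(a-a_0)v^{-1},\,(b-u_3)v^{-1}\big)$$
takes this set to $\F^2$. It is a collineation, because it preserves the family of lines $\alpha a+\beta b=\gamma$. Theorem \ref{incidence} follows.

\subsection{Projective intervals: proof of Theorem \ref{intervals}}

We use the observation underlying the de Bruijn--Erd\H{o}s theorem \cite{dBE}. In a plane, a point outside a line $\ell$ lies on at least as many lines as $\ell$ has points.

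Let $N_k$ be the number of points of the random interval $[F_k,F_{k+2}]$, and let $N_k'$ be the number of points of $[F_k\vee x_{k+3},F_{k+3}]$. By the observation, $N_k'\geq N_k$. By permutation invariance, $N_k'$ has the same law as $N_{k+1}$.

Fix $1\leq k\leq r-m$. Condition on $F_k=F$ and $F_{k+m}=Y$, and put $J_k=|Y|/|F|$. By \eqref{corank}, a triple of elements of $Y$ which is independent over $F$ extends to a spanning $m$-tuple in at least
$$|Y|^{m-3}\prod_{j\geq1}(1-2^{-j})\geq\frac14|Y|^{m-3}$$
ways. It is therefore the value of $(x_{k+1},x_{k+2},x_{k+3})$ with probability at least $1/(4|Y|^3)$.

All lines of $[F,Y]$ have at least three points, and this interval is not a projective geometry. So it contains two coplanar lines $\ell,\ell'$ with no common point. Choose distinct points $p_1,p_2$ on $\ell$, and a point $p_3$ on $\ell'$. By Lemma \ref{doubling}(i), each $p_i\setminus F$ has more than $|F|$ elements. Hence the event
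$$x_{k+i}\in p_i\setminus F\qquad(i=1,2,3)$$
has probability at least $1/(4J_k^3)$. On this event $N_k'\geq N_k+1$, since $\ell'$ passes through $p_3$ and misses $\ell$. Moreover $N_k'\leq J_k$, again by Lemma \ref{doubling}(i). Thus $1/N_k-1/N_k'\geq J_k^{-2}$ on this event, and the difference is non-negative elsewhere. Removing the conditioning, we obtain
$$\E\,\frac1{N_k}-\E\,\frac1{N_{k+1}}\geq\frac14\,\E\,J_k^{-5} .$$
Since $N_1\geq3$, summing over $k$ gives
\begin{equation}\label{sumJ}
\E\sum_{k=1}^{r-m}J_k^{-5}\leq\frac43 .
\end{equation}

On the other hand, the product of the $J_k=|F_{k+m}|/|F_k|$ telescopes, and is at most $|M|^m$. By the arithmetic-geometric mean inequality, the sum in \eqref{sumJ} is always at least $(r-m)|M|^{-5m/(r-m)}$. This proves \eqref{superexp}.

\subsection{A lower bound for the defect}

We return to the notation of Section \ref{secdefect}.

\begin{thm}\label{planar}
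There is an absolute constant $C_1\geq1$ with the following property. Let $M$ be an SG configuration over a division ring of characteristic zero or greater than $|M|$. Then in every interval $[F,Y]$ of rank $3$,
\begin{equation}\label{planarineq}
\langle L\rangle\leq C_1\big(\langle\Delta\rangle+7\big).
\end{equation}
\end{thm}

\begin{proof}
Put $\eta=1+\langle|\Delta|\rangle$. By Lemma \ref{negpart}, it is enough to prove that $\langle L\rangle=O(\eta)$. We first show that most points have about the same size, then that the same holds for lines, and finally we count incidences.

Consider the combination
\begin{align}
\Omega(a,b,c)&=\Delta(b,a,c)+\Delta(a,c,b)-\Delta(a,b,c)\nonumber\\
&=2W(a,c)-L(a)-L(c)+L(b).\label{Omega}
\end{align}
By symmetry, $\langle|\Omega|\rangle\leq3\eta$.

Choose a uniform triangle $(a,b,c)$. Then choose $d$ uniformly among the elements of $Y$ which lie on neither $F\vee a\vee c$ nor $F\vee b\vee c$. By Lemma \ref{doubling}(ii) with $Z=F\vee c$, there are at least $|Y|/4$ such elements. Hence $(a,d,c)$ is a triangle, and it takes any given value with probability at most $4/S$. The same is true of $(b,d,c)$. From \eqref{Omega},
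\begin{align*}
L(b)-L(d)&=\Omega(a,b,c)-\Omega(a,d,c),\\
L(a)-L(d)&=\Omega(b,a,c)-\Omega(b,d,c).
\end{align*}
Each right hand side has mean absolute value at most $3\eta+12\eta$. Therefore
$$\langle|L(a)-L(b)|\rangle\leq30\eta .$$

If $a,b\in Y\setminus F$ are independent over $F$, they extend to at least $|Y|/2$ triangles. If they are not, then $L(a)=L(b)$. It follows that
$$\sum_{a,b\in Y\setminus F}|L(a)-L(b)|\leq60\eta|Y|^2 .$$
As $|Y\setminus F|\geq\frac78|Y|$, there is a value $\lambda=L(a_0)\leq\log|M|$ such that $\sum_b|L(b)-\lambda|\leq70\eta|Y|$. By \eqref{numtri}, a given element is the second entry of a uniform triangle with probability at most $4/|Y|$. Using \eqref{Omega} once more, we get
\begin{equation}\label{concentrate}
\langle|L-\lambda|\rangle\leq280\eta,\qquad \langle|W-\lambda/2|\rangle\leq\tfrac12(3+3\cdot280)\eta\leq422\eta .
\end{equation}

Set $t=10^4\eta$. Let $\cP$ and $\cL$ be the sets of points $p$ and lines $\ell$ of the interval such that
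$$\Big|\log\frac{|Y|}{|p|}-\lambda\Big|\leq t,\qquad \Big|\log\frac{|Y|}{|\ell|}-\frac\lambda2\Big|\leq t .$$
The sets $p\setminus F$ are disjoint, and each has at least $|p|/2$ elements. Together with \eqref{sumlines}, this gives
$$|\cP|\leq2e^{\lambda+t},\qquad|\cL|\leq\tfrac83e^{\lambda+2t} .$$
By \eqref{concentrate} and Markov's inequality, at least $S/2\geq|Y|^3/8$ triangles satisfy $F\vee b\in\cP$ and $F\vee a\vee b\in\cL$. A given incident pair $(p,\ell)\in\cP\times\cL$ arises from at most
$$|p|\,|\ell|\,|Y|\leq e^{-3\lambda/2+2t}|Y|^3$$
of them. Consequently,
$$I(\cP,\cL)\geq\tfrac18e^{3\lambda/2-2t} .$$

We may now apply Theorem \ref{incidence} to the projection from $F$, with $n=3e^{\lambda+2t}$ and $K=e^{6t}$. The first alternative gives $\lambda\leq6C_0t$. In the second, $D$ contains a finite field $\F$, which has more than $|M|$ elements by the assumption on the characteristic. Then
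$$\lambda\leq\log|M|\leq\log|\F|\leq6C_0t+\frac\lambda2+t+1 .$$
In both cases $\lambda=O(\eta)$, and \eqref{concentrate} gives $\langle L\rangle\leq\lambda+280\eta=O(\eta)$.
\end{proof}

\subsection{Doubly exponential growth: proof of Theorem \ref{Main}}

Let $r$ be the rank of $M$. Apply \eqref{planarineq} to the random interval $[F_{k-1},F_{k+2}]$ and take expectations. By \eqref{evolution}, for $1\leq k\leq r-2$,
$$\rho_{k+1}-\rho_k\geq\frac{\rho_k+\rho_{k+1}}{C_1}-7 .$$
In particular,
\begin{equation}\label{growth}
\rho_k\geq14C_1\quad\Longrightarrow\quad\rho_{k+1}\geq\Big(1+\frac1{2C_1}\Big)\rho_k .
\end{equation}

It remains to see that the threshold $14C_1$ is reached after a bounded number of steps. A finite projective subplane of $\PP^2(D)$ is coordinatized by a finite subfield of $D$, and has more points than that field has elements. By the assumption on the characteristic, no interval of rank $3$ of $M$ is a projective plane.

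Each flat of $M$ is itself an SG matroid. Theorem \ref{intervals} with $m=3$, applied to $F_k$, therefore gives
$$\rho_1+\cdots+\rho_{k-1}=\sigma_k\geq\frac{k-3}{15}\log\frac{3(k-3)}4\qquad(4\leq k\leq r).$$
Fix an absolute constant $k_0\geq4$ for which the right hand side is at least $14C_1k_0$. If $r\leq k_0$ there is nothing to prove. Otherwise $\rho_j\geq14C_1$ for some $j<k_0$, and iterating \eqref{growth} yields
$$\log n=\sigma_r\geq\rho_{r-1}\geq\Big(1+\frac1{2C_1}\Big)^{r-k_0} .$$
Taking logarithms completes the proof of Theorem \ref{Main}.

\section{Discussion/Conclusion}

We have shown that the finite subplanes are the only source of nearly extremal incidence structures in a Desarguesian plane. In their absence, the flats of a Sylvester--Gallai configuration grow doubly exponentially along a random flag.

The coordinates enter the proof of Theorem \ref{Main} in only two places: the exclusion of projective planes as intervals, and the incidence estimate in Theorem \ref{planar}. The conclusion therefore holds for any class of SG matroids whose intervals of rank $3$ are never projective planes and satisfy a uniform incidence bound $O(n^{3/2-c})$. The constant then depends on the class.

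We have not decided whether the rank is bounded in characteristic zero. The inequality \eqref{planarineq} says that a plane with long lines is much larger than the square of their length. It does not exclude planes which are larger still. Over $\C$, the Szemer\'edi--Trotter theorem excludes finite non-collinear sets in which all connecting lines are sufficiently long. Whether this remains true over every division ring of characteristic zero seems to us the natural next question.

\end{document}
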